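\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tH}{\widetilde{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{Proof}[1][Proof]{\par\smallskip\noindent\textsf{#1: }}{\qed\par\medskip}
\newenvironment{definition}{\par\smallskip\noindent\textsf{Definition: }}{\par\medskip}

\begin{document}

\title{A Recursion for the Complex of not $2$-Connected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Babson, Bj\"orner, Linusson, Shareshian and Welker, and independently Turchin, showed that the complex of not $2$-connected graphs on $n$ vertices is homotopy equivalent to a wedge of $(n-2)!$ spheres of dimension $2n-5$. We give a short and elementary proof. The complex is covered by two contractible subcomplexes, whose intersection is the join of the corresponding complex on $n-1$ vertices with a set of $n-1$ points. The theorem follows by induction. The same cover gives a recursion for the character of the symmetric group on the homology.
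\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the simplicial complex $\Delta_n^2$ whose faces are the edge sets of the not $2$-connected graphs on $n$ labeled vertices. Its homology enters a spectral sequence that Vassiliev \cite{Vas} constructed for spaces of knots. In answer to his question, Babson, Bj\"orner, Linusson, Shareshian and Welker \cite{BBLSW} proved that $\Delta_n^2$ is homotopy equivalent to a wedge of $(n-2)!$ spheres of dimension $2n-5$. Turchin \cite{Tur} found the homological form of this result at the same time.

The theorem has been revisited several times. Shareshian \cite{Sha} reproved it by discrete Morse theory and obtained a basis for the homology. Jonsson gave a proof by decision trees and treated the complex at length in his book, see \cite{Jon05} and \cite[Chapter 19]{Jon08}. The Euler characteristic of $\Delta_n^2$ also occurs in Mayer's virial expansion, and in that setting Tate \cite{Tat} explained its value by an involution.

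The shortest earlier arguments that we know begin by fixing the neighborhood of one vertex. They must then search the rest of the graph for an edge that can be added or removed freely. What survives is the complex of disconnected graphs, which needs an argument of its own.

We proceed in the opposite order, and fix the graph $G-n$ that remains when the last vertex is deleted. If $G-n$ is $2$-connected, only the degree of $n$ matters. If it is not, then it has a cutpoint $c$, and the edge $cn$ can be added or removed freely. In Section \ref{homotopy} these two observations give
\[
\Delta_n^2 \;\simeq\; \Sigma\bigl(\Delta_{n-1}^2 * \{n-1 \text{ points}\}\bigr),
\]
and the theorem is read off from this formula. The proof uses no posets, no form of Menger's theorem, and nothing about the complex of disconnected graphs.

In Section \ref{character} we record the resulting recursion for the action of the symmetric group. Section \ref{final} compares the proof with earlier ones and credits the ideas that it shares with them.

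\section{Preliminaries}

Graphs are simple, and a graph on $[n]=\{1,\dots,n\}$ is identified with its set of edges. Thus $|G|$ is the number of edges of $G$. We write $uv$ for the edge $\{u,v\}$. The graphs $G+e$ and $G\setminus e$ arise from $G$ by adding and removing the edge $e$, and $G-v$ arises by deleting the vertex $v$ together with its edges.

As in \cite{BBLSW}, a vertex $v$ is a {\it cutpoint} of $G$ if $G-v$ is disconnected, whether or not $G$ itself is connected. A graph with at least three vertices is {\it $2$-connected} if it has no cutpoint. Such a graph is connected, since any two of its vertices are joined by a path in $G-v$ for any third vertex $v$.

\begin{definition}
For $n\ge 3$, $\Delta_n^2$ is the simplicial complex of all graphs on $[n]$ that have a cutpoint.
\end{definition}

The few standard facts from topology that we need are stated in Section \ref{tools}.

\section{The homotopy type of $\Delta_n^2$}\label{homotopy}

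\begin{theorem}[\cite{BBLSW,Tur}]\label{main}
For every $n\ge 3$, the complex $\Delta_n^2$ is homotopy equivalent to a wedge of $(n-2)!$ spheres of dimension $2n-5$.
\end{theorem}

The induction step rests on two subcomplexes of $\Delta_n^2$.

\begin{definition}
For $n\ge 4$, let
\begin{itemize}
\item[(1)] $\cA=\{G\in\Delta_n^2 : G-n\in\Delta_{n-1}^2\}$,
\item[(2)] $\cB$ be the complex of all graphs on $[n]$ in which $n$ has degree at most one,
\item[(3)] $P$ be the complex consisting of $n-1$ isolated points, namely the edges $in$ for $i\in[n-1]$.
\end{itemize}
\end{definition}

\begin{lemma}\label{cover}
We have $\Delta_n^2=\cA\cup\cB$ and $\cA\cap\cB=\Delta_{n-1}^2*P$.
\end{lemma}

\begin{Proof}
If $G\in\cB$, then $n$ is isolated in $G-v$ for some $v\ne n$. Hence $\cB\subseteq\Delta_n^2$.

Now suppose that $G-n$ is $2$-connected and that $n$ has at least two neighbors. Then $n$ is not a cutpoint of $G$. Neither is any $v\neq n$, because $G-n-v$ is connected and contains a neighbor of $n$. So $G\notin\Delta_n^2$, and this proves the first equality.

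A member of $\cB$ is an arbitrary graph on $[n-1]$ together with at most one edge at $n$. It belongs to $\cA$ exactly when that graph on $[n-1]$ belongs to $\Delta_{n-1}^2$. This is the second equality.
\end{Proof}

The complex $\cB$ is a cone whose apex is the edge $12$, so it is contractible. The theorem therefore reduces to the following statement.

\begin{lemma}\label{collapse}
The complex $\cA$ is collapsible.
\end{lemma}

\begin{Proof}[Proof of Theorem \ref{main}]
The triangle is the only $2$-connected graph on $[3]$. Hence $\Delta_3^2$ is the boundary of a $2$-simplex, which is one sphere of dimension $1$. For $n\ge4$, Lemmas \ref{cover} and \ref{collapse} and Proposition \ref{glue}(i) give
\[
\Delta_n^2\simeq\Sigma(\Delta_{n-1}^2*P).
\]
By Proposition \ref{glue}(ii), passing from $n-1$ to $n$ multiplies the number of spheres by $n-2$ and raises their dimension by $2$.
\end{Proof}

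To prove Lemma \ref{collapse} we need one fact about graphs.

\begin{lemma}\label{edge}
If $G\in\Delta_n^2$ and $c$ is a cutpoint of $G-n$, then $G+cn\in\Delta_n^2$.
\end{lemma}

\begin{Proof}
Suppose that $G+cn$ is $2$-connected. Deleting $c$ or $n$ also deletes the edge $cn$, so $G-c$ and $G-n$ are connected. Therefore every component of $G-n-c$ contains a neighbor of $n$ and a neighbor of $c$. There are at least two components, so $G$ has two paths from $c$ to $n$ that run through different components.

Any vertex $v\ne c,n$ is avoided by one of these paths. That path can replace the edge $cn$ in the connected graph $(G+cn)-v$, so $G-v$ is connected too. Thus $G$ has no cutpoint, a contradiction.
\end{Proof}

\begin{Proof}[Proof of Lemma \ref{collapse}]
For $G\in\cA$ put $e(G)=cn$, where $c$ is the least cutpoint of $G-n$. Adding or removing $e(G)$ changes neither $G-n$ nor $e(G)$, and by Lemma \ref{edge} it does not lead out of $\cA$. So $\cA$ is partitioned into pairs $\{G,\,G+e(G)\}$ with $e(G)\notin G$.

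Remove these pairs in order of decreasing $|G-n|$, and for equal values of $|G-n|$ in order of decreasing $|G|$. When the pair $\{G,\,G+e(G)\}$ is reached, every other face $F\supset G$ of $\cA$ is already gone. This is clear if $|F-n|>|G-n|$. Otherwise $F-n=G-n$, so $e(F)=e(G)$, and the smaller member $F\setminus e(G)$ of the pair of $F$ properly contains $G$.

Each removal with $G\ne\emptyset$ is thus an elementary collapse. We stop at the last pair $\{\emptyset,\{1n\}\}$, which is a single point.
\end{Proof}

This completes the proof of Theorem \ref{main}.

\section{The action of the symmetric group}\label{character}

Let $\omega_n^2$ be the character of $S_n$ on $\tH_{2n-5}(\Delta_n^2;\mathbb{C})$, and regard $S_{n-1}$ as the stabilizer of $n$ in $S_n$.

\begin{corollary}\label{char}
Let $n\ge4$. If $g\in S_{n-1}$ has $f$ fixed points in $[n-1]$, then
\[
\omega_n^2(g)=(f-1)\,\omega_{n-1}^2(g).
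\]
\end{corollary}

\begin{Proof}
Both $\cA$ and $\cB$ are contractible and invariant under $S_{n-1}$. The Mayer--Vietoris sequence and the K\"unneth formula for joins are natural, so with complex coefficients they give isomorphisms of $S_{n-1}$-modules
\[
\tH_{2n-5}(\Delta_n^2)\cong\tH_{2n-6}(\Delta_{n-1}^2*P)\cong\tH_{2n-7}(\Delta_{n-1}^2)\otimes\tH_0(P).
\]
The trace of $g$ on $\tH_0(P)$ is $f-1$.
\end{Proof}

The identity itself is not new, since it follows from the character formula \cite[Theorem 4.1]{BBLSW}. However, its case $f=0$ is \cite[Lemma 4.6]{BBLSW}, the longest step in the proof of that formula. It is obtained there from M\"obius functions and block decompositions.

\section{Final Remarks}\label{final}

\subsection{Comparison with earlier proofs}

The proof in \cite{BBLSW} maps the face poset of $\Delta_n^2$ to the product of a Boolean algebra and a partition lattice. It uses Quillen's fiber lemma, the homotopy complementation formula and the homotopy type of the partition lattice. The fibers are handled by an induction and an acyclic matching built in three stages.

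A shorter route is the one taken by Tate \cite{Tat} for the Euler characteristic. It has two parts. If a chosen vertex is adjacent to all others, one passes to connected graphs on $n-1$ vertices and applies an involution of Bernardi \cite{Ber}. If it is not, Whitney's form of Menger's theorem supplies two disjoint paths from a non-neighbor into its neighborhood, and one toggles the edge between their ends. A similar edge is toggled in Step 3 of \cite[Lemma 3.9]{BBLSW}, and as we recall it the decision tree of \cite{Jon05} follows the same plan.

In Section \ref{homotopy} there is a single pairing rule, and no paths have to be found in order to state it. Since the rule depends only on $G-n$, the order of the collapses is immediate. The separate treatment of connected graphs disappears, and the factor $n-2$ is simply the rank of $\tH_0(P)$.

We have not found this argument in the literature. Our account of \cite{Tur,Sha,Jon05,Jon08} rests on abstracts, secondary sources and recollection rather than on the full texts, so we cannot exclude an overlap with those works.

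\subsection{Sources of the ingredients}

Lemma \ref{edge} is an instance of the classical fact that a $2$-connected graph stays $2$-connected when a chord of a cycle is removed, see Dirac \cite{Dir} and Plummer \cite{Plu}. This fact also underlies the pairings in \cite{BBLSW} and \cite{Tat}. Pairing faces within the fibers of an order-preserving map, here $G\mapsto G-n$, is a standard device of discrete Morse theory, known as the cluster lemma \cite{Jon08}. Covers by two contractible subcomplexes are equally standard, and a different one occurs in \cite[Lemma 3.5]{BBLSW}. The contribution of the present paper is the choice of the cover $\cA\cup\cB$ and of the edge $e(G)$.

\section{Notation and Tools}\label{tools}

All complexes are finite and contain the empty face. The {\it join} of two complexes on disjoint ground sets is $K*L=\{\sigma\cup\tau:\sigma\in K,\ \tau\in L\}$. We write $\Sigma$ for suspension and $\simeq$ for homotopy equivalence.

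If a nonempty face $\sigma$ is properly contained in exactly one face $\tau$, then the removal of $\sigma$ and $\tau$ is an {\it elementary collapse}. It preserves the homotopy type. A complex is {\it collapsible} if a sequence of elementary collapses reduces it to a point, and it is then contractible. See \cite{Bjo} for these notions.

\begin{proposition}\label{glue}
{\ }
\begin{itemize}
\item[(i)] If $K$ and $L$ are contractible subcomplexes of a complex and have a common vertex, then $K\cup L\simeq\Sigma(K\cap L)$.
\item[(ii)] If $K$ is homotopy equivalent to a wedge of $r$ spheres of dimension $d$, and $P$ consists of $m\ge2$ isolated points, then $\Sigma(K*P)$ is homotopy equivalent to a wedge of $r(m-1)$ spheres of dimension $d+2$.
\end{itemize}
\end{proposition}

Both statements come from the following facts in \cite[Chapter 0]{Hat}. For a CW pair $(X,Y)$ with $Y$ nonempty, $X/Y\simeq X$ if $Y$ is contractible, and $X/Y\simeq\Sigma Y$ if $X$ is contractible. For (i), these give
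\[
K\cup L\simeq (K\cup L)/K=L/(K\cap L)\simeq\Sigma(K\cap L).
\]
For (ii), the join $K*P$ is a union of $m$ cones with common base $K$. Shrinking one cone to a point leaves a wedge of $m-1$ copies of $\Sigma K$. Finally, up to homotopy, suspension raises the dimension of each sphere in a wedge by one.

\begin{thebibliography}{99}

\bibitem{BBLSW} E. Babson, A. Bj\"orner, S. Linusson, J. Shareshian and V. Welker, {\it Complexes of not $i$-connected graphs}, Topology {\bf 38} (1999), 271--299. Statement numbers refer to arXiv:math/9705219.

\bibitem{Ber} O. Bernardi, {\it Solution to a combinatorial puzzle arising from Mayer's theory of cluster integrals}, arXiv:0803.4386.

\bibitem{Bjo} A. Bj\"orner, {\it Topological methods}, in: Handbook of Combinatorics, Elsevier, 1995, 1819--1872.

\bibitem{Dir} G. A. Dirac, {\it Minimally $2$-connected graphs}, J. Reine Angew. Math. {\bf 228} (1967), 204--216.

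\bibitem{Hat} A. Hatcher, {\it Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{Jon05} J. Jonsson, {\it Optimal decision trees on simplicial complexes}, Electron. J. Combin. {\bf 12} (2005), R3.

\bibitem{Jon08} J. Jonsson, {\it Simplicial Complexes of Graphs}, Lecture Notes in Math. 1928, Springer, 2008.

\bibitem{Plu} M. D. Plummer, {\it On minimal blocks}, Trans. Amer. Math. Soc. {\bf 134} (1968), 85--94.

\bibitem{Sha} J. Shareshian, {\it Discrete Morse theory for complexes of $2$-connected graphs}, Topology {\bf 40} (2001), 681--701.

\bibitem{Tat} S. J. Tate, {\it A solution to the combinatorial puzzle of Mayer's virial expansion}, arXiv:1402.2119.

\bibitem{Tur} V. \'E. Turchin, {\it Homologies of complexes of doubly connected graphs}, Russian Math. Surveys {\bf 52}:2 (1997), 426--427.

\bibitem{Vas} V. A. Vassiliev, {\it Topology of two-connected graphs and homology of spaces of knots}, arXiv:math/9707212.

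\end{thebibliography}

\end{document}
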